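\documentclass[12pt]{amsart}
\usepackage[a4paper,scale=.82,centering]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{model}{Model}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\cadlag}{c\`adl\`ag}
\newcommand{\tc}{\mathbf{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Lf}{\mathrm{Lf}}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\one}{\mathbf{1}}

\title[The splitting property and time-changed L\'evy processes]{Trees with the splitting property are time-changes of L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
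\subjclass[2020]{60G51, 60J80, 05C05}

\begin{document}

\begin{abstract}
A totally ordered measured (TOM) tree is a real tree together with an order in which to explore it and a measure giving the time that the exploration takes. Lambert and Uribe Bravo proved that a measure on TOM trees with the splitting property is coded by a spectrally positive L\'evy process, provided that the trees are binary and have constant sojourn. They asked what happens without these two assumptions. We remove both, for compact and locally compact trees alike. The splitting property forces the trees to be binary, and forces the contour to be a continuous time-change of a spectrally positive L\'evy process, which is unique up to its speed. On the leaves, the measure of the tree is a deterministic multiple of L\'evy time. We then give a necessary and sufficient condition for a time-change to have the splitting property, and show that such a time-change need not be adapted.
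\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
We start from a population and a way of surveying it.

\begin{model}\label{model}
Life lengths are i.i.d.\ in $(0,\infty]$, and each individual bears children one at a time, at a constant rate. An observer goes through the resulting tree depth first. He runs down each life from death to birth, at a speed that may vary from place to place, and records his height.
\end{model}

These are the splitting trees of Geiger and Kersting \cite{GK}. Lambert \cite{L} showed that at unit speed the recorded height is a L\'evy process, reflected at the top if the tree is truncated. Building on work of Duquesne \cite{D}, Lambert and Uribe Bravo \cite{LUB} introduced TOM trees as the continuum version of Model~\ref{model}. They also isolated its self-similarity, called the splitting property: at any fixed time, the subtrees still to be explored are Poissonian copies of the whole tree. Their main theorem says that this property characterizes the trees coded by L\'evy processes, among \emph{binary} trees explored at \emph{constant speed} along the branches. These trees are studied further in \cite{LUB2}.

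Giving i.i.d.\ speeds to the individuals of Model~\ref{model} preserves the splitting property, but the contour is then only a time-change of a L\'evy process. Two questions are left open in \cite[\S1.2]{LUB}. Can binary trees with the splitting property be characterized as time-changes of L\'evy processes? And which non-binary trees have the property? Our aims are the following.
\begin{enumerate}
\item To prove that every measure with the splitting property is a time-change of a L\'evy process, and that no non-binary example exists.
\item To show that the time-change is rigid on the leaves.
\item To characterize the time-changes that occur.
\end{enumerate}

The proof in \cite{LUB} goes through the Markov property of the contour. Without constant sojourn the contour need not be Markovian, and its past can even reveal its future (Proposition~\ref{examples}). So theorems on Markov processes with the same hitting distributions, such as \cite{BGM}, do not apply. Instead we remove the first $t$ units of mass from the tree, then from each remaining subtree, and so on. The splitting property says exactly that what is left is a tree as in Model~\ref{model}. We then let $t\to0$.

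Approximating a real tree by discrete subtrees is a familiar idea. It underlies the trimming of \cite{EPW} and Weill's characterization of L\'evy trees by a branching property \cite{W}. The operation closest to ours is the mass erasure of Duquesne and Winkel \cite{DW}, which deletes the fringe subtrees of small mass and does not use an order. That the speed of a Markov process can be read from its trajectory goes back to Chacon and Jamison \cite{CJ}, and we prove the explicit version that we need. Our non-adapted example is in the spirit of the pseudo-stopping times of \cite{Wi,NY}.

\subsection{Statement of the results}
We use the framework of \cite{LUB}. In a complete rooted real tree $(\tau,d,\rho)$, write $|\sigma|=d(\rho,\sigma)$. Let $\tau_\sigma$ be the set of descendants of $\sigma$, including $\sigma$, and let $\sigma_1\wedge\sigma_2$ be the last common ancestor of $\sigma_1$ and $\sigma_2$.

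\begin{definition}
A \textbf{TOM tree} $\tc=((\tau,d,\rho),\le,\mu)$ is such a tree with a total order and a Borel measure satisfying the following conditions. Every point comes after its descendants. If $\sigma_1<\sigma_2$, then all of $[\sigma_1,\sigma_1\wedge\sigma_2)$ comes before $\sigma_2$. The measure is locally finite, has no atoms, and charges every order interval with more than one point.
\end{definition}

All our trees are locally compact and not reduced to a point. The \textbf{shape} of $\tc$ is $((\tau,d,\rho),\le)$. We put
\[
\zeta=\mu(\tau),\qquad H=\sup_{\sigma\in\tau}|\sigma|,\qquad \psi(\sigma)=\mu\{\sigma':\sigma'\le\sigma\}.
\]
The set of \textbf{leaves} is $\Lf=\{\sigma:\tau_\sigma=\{\sigma\}\}$. Its complement, the \textbf{skeleton} $\Sk$, is a countable union of segments. The tree has \textbf{sojourn} $a$ if $\mu([\rho,\sigma])=a|\sigma|$ for all $\sigma$.

When $\tc$ is compact, $\psi^{-1}$ has a unique \cadlag\ extension $\phi:[0,\zeta]\to\tau$, called the exploration process. The \textbf{contour} $X_t=|\phi(t)|$ has no negative jumps and determines $\tc$. In general, the truncation $\tc^r$ of $\tc$ to $\tau^r=\{|\sigma|\le r\}$ is compact, and measurability refers to the contours of the truncations. For a measure $\kappa$ on trees, $\kappa^r$ denotes its image under truncation.

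If $\sigma'\in[\rho,\sigma)$, the \textbf{right subtree} of $\sigma$ at $\sigma'$ is $T_{\sigma'}=\{\sigma'':[\sigma,\sigma')<\sigma''\le\sigma'\}$. It is rooted at $\sigma'$ and carries the restricted order and measure. Let $\Xi(\sigma)=\sum\delta_{(|\sigma'|,T_{\sigma'})}$, where the sum is over the right subtrees not reduced to a point.

\begin{definition}[\cite{LUB}]
A measure $\kappa$ on TOM trees has the \textbf{splitting property} if the following holds for all $r,t>0$. The measure $\kappa^r(\zeta>t)$ is finite, and under $\kappa^r$, on $\{\zeta>t\}$ and given $X_t=x$, the point measure $\Xi(\phi(t))$ is Poisson with intensity $\one_{u<x}\,du\,\kappa^{r-u}(dT)$.
\end{definition}

The conditioning is on $X_t$ alone, not on the past of the contour.

By an \textbf{exponent} we mean the Laplace exponent $\Psi$ of a possibly killed spectrally positive L\'evy process that is not a subordinator. Thus $\Psi(\infty)=\infty$; see \cite[Ch.~VII]{B}. We regard killing as an infinite jump. Given $r>0$, let $V$ be the unkilled L\'evy process obtained by replacing each jump $y$ by $y\wedge(r\vee1)$. Reflect it below $r$, by forming
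\[
V_s-\Big(\sup_{u\le s}V_u-r\Big)^+,
\]
and stop the result when it hits $0$. Capping the jumps has no effect on this path. Starting from $x\in(0,r]$ we obtain a law $\Q^r_x$. Starting from the It\^o measure of $V$ above its minimum, with minus the minimum as local time, we obtain a measure $\nu^r$.

\begin{theoremA}[Lambert and Uribe Bravo \cite{LUB}]
For each exponent $\Psi$ there is a unique measure $\eta^\Psi$ on TOM trees whose truncation $\eta^r$ has contour distributed as $\nu^r$ for all $r$. It has the splitting property, is carried by binary trees, and has sojourn $a=\lim_{\lambda\to\infty}\lambda/\Psi(\lambda)$.

Conversely, a non-zero measure with the splitting property that is carried by binary trees with a fixed sojourn equals $\eta^\Psi$ for some $\Psi$.
\end{theoremA}

Here $a>0$ exactly when $\Psi$ has finite variation. We use the first half of Theorem~A, together with the following form of It\^o's theorem from \cite[\S4.2]{LUB}.
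\begin{itemize}
\item[\textbf{(I)}] A path with law $\Q_x^r$ is the contour of a TOM tree with sojourn $a$, in which $\Xi(\phi(0))$ is Poisson with intensity $\one_{u<x}\,du\,\eta^{r-u}(dT)$.
\end{itemize}

\begin{definition}
A measure $\kappa$ is a \textbf{time-change of $\eta^\Psi$} if $\kappa$-almost every tree can be given, measurably, a second measure $m$ such that $\hat\tc=((\tau,d,\rho),\le,m)$ is a TOM tree distributed as $\eta^\Psi$.
\end{definition}

Objects attached to $\hat\tc$ carry a hat. At each truncation level the two contours satisfy
\[
X_{A_s}=\hat X_s,\qquad 0\le s\le\hat\zeta,
\]
where the \textbf{clock} $A$ is an increasing homeomorphism from $[0,\hat\zeta]$ onto $[0,\zeta]$, and $\hat X$ is distributed as $\nu^r$.

\begin{theorem}\label{main}
Let $\kappa$ be any non-zero measure on TOM trees with the splitting property.
\begin{enumerate}
\item[(i)] The measure $\kappa$ is a time-change of $\eta^\Psi$ for some exponent $\Psi$. In particular it is carried by binary trees. The exponent is unique up to a positive factor: for some $C>0$ and all large $\lambda$,
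\begin{equation}\label{formula}
\frac1{\Psi(\lambda)}=C\int_0^\infty\exp\Big(-\lambda y+\int_1^y\kappa(H>u)\,du\Big)\,dy .
\end{equation}
Once $\Psi$ is fixed, $m$ is unique and is a function of the shape.
\item[(ii)] There is a constant $\theta\ge0$ such that, $\kappa$-almost everywhere,
\[
\mu=\theta\, m+\mu|_{\Sk}.
\]
If $\Psi$ has finite variation, then $\theta=0$.
\end{enumerate}
\end{theorem}

So the only freedom, besides $\Psi$ and $\theta$, lies in the time spent on the skeleton. The second half of Theorem~A is the case where this time is proportional to length; see the end of Section~\ref{leaves}. The next result says which clocks occur.

\begin{theorem}\label{iff}
A non-zero measure $\kappa$ has the splitting property if and only if it is a time-change of some $\eta^\Psi$ and satisfies the following condition for every $r>0$.
\begin{itemize}
\item[\textbf{(C)}] Under $\kappa^r(d\tc)\,\one_{s<\hat\zeta}\,ds$, given the pair $(\hat X_s,A_s)$, the point measure $\Xi(\hat\phi(s))$ is Poisson with intensity $\one_{u<\hat X_s}\,du\,\kappa^{r-u}(dT)$.
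\end{itemize}
\end{theorem}

Condition (C) concerns a single typical time of the L\'evy process. It asks that the future excursions be timed as independent copies of the whole excursion, and that the current reading of the clock carry no information about them. It is a condition in law, not an explicit parametrization of the measures $\mu|_{\Sk}$. One might hope to replace its second half by the requirement that $A$ be adapted, as for classical time-changes. This is false, by (b) below.

\begin{proposition}\label{examples}
\begin{enumerate}
\item[(a)] For every $\Psi$ of infinite variation and every $\theta\ge0$, some time-change of $\eta^\Psi$ has the splitting property, has $\mu|_{\Lf}=\theta m$, and does not have constant sojourn.
\item[(b)] There is a measure with the splitting property for which $A$ is not adapted to any filtration in which $\hat X$ is Markovian.
\item[(c)] There are time-changes of some $\eta^\Psi$ that do not have the splitting property.
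\end{enumerate}
\end{proposition}

\subsection{Organization}
Section~\ref{clock} recovers L\'evy time from the shape of a tree. Section~\ref{untruncated} removes the truncation from the splitting property. Section~\ref{pruning} introduces the pruning and proves Theorem~\ref{main}(i), and Section~\ref{leaves} proves part (ii). Theorem~\ref{iff} and Proposition~\ref{examples} are proved in Section~\ref{converse}. The deterministic facts on trees and time-changes are collected in Appendix~\ref{app}.

\section{The intrinsic clock of a L\'evy contour}\label{clock}

For a \cadlag\ function $g$ and a compact interval $I$, let $D_\eps(g,I)$ be the largest $j$ for which $I$ contains times $u_1<v_1\le u_2<\dots\le u_j<v_j$ with $g(u_i)-g(v_i)\ge\eps$ for all $i$. This number is invariant under increasing homeomorphisms of time. For $u\le v\le w$,
\begin{equation}\label{additive}
0\le D_\eps(g,[u,w])-D_\eps(g,[u,v])-D_\eps(g,[v,w])\le1 .
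\end{equation}

\begin{lemma}\label{clocklemma}
For each exponent $\Psi$ there are positive sequences $\eps_k,e_k\to0$ such that, under every $\Q^r_x$ and every $\nu^r$, almost every path $g$ satisfies
\begin{equation}\label{identity}
\lim_{k\to\infty}e_kD_{\eps_k}(g,[0,s])=s\quad\text{for all $s$ up to its lifetime.}
\end{equation}
\end{lemma}

\begin{proof}
Let $\eps\le1$. Put $S_0=0$ and
\[
S_{j+1}=\inf\Big\{v\ge S_j:\sup_{[S_j,v]}g-g(v)\ge\eps\Big\}.
\]
If $g$ has no negative jumps, then $D_\eps(g,[0,s])=\max\{j:S_j\le s\}$.

These times do not change when jumps are capped at a level at least $1$, because such a jump brings the path to its maximum since the last $S_j$ in either case. They do not change under reflection either. Indeed, if the reflection term is constant on $[u,v]$, the increments there are unchanged. Otherwise the maximum of $g$ on $[u,v]$ is its maximum on $[0,v]$, and $\sup_{[u,v]}g-g(v)$ is again unchanged. So it suffices to study $V$, and the law of $(S_j)$ does not depend on $r$.

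For $V$ the differences $S_{j+1}-S_j$ are i.i.d., and
\[
\Pb(S_1>u+v)\le\Pb(S_1>u)\,\Pb(S_1>v).
\]
Since $V$ is not a subordinator, $S_1$ has an exponential tail. Put $e(\eps)=\E S_1$. Integrating the last inequality in $u$ and $v$ gives $\E S_1^2\le2e(\eps)^2$. The process $V$ goes below its starting point immediately \cite[Thm.~VII.1]{B}, so $e(\eps)\to0$ as $\eps\to0$.

Choose $\eps_k$ such that $e_k=e(\eps_k)$ is summable. For $\eps=\eps_k$, the variable $S_{\lfloor s/e_k\rfloor}$ has mean within $e_k$ of $s$ and variance at most $2se_k$. By the Borel--Cantelli lemma it converges almost surely to $s$. Taking $s$ rational and using monotonicity, we get \eqref{identity} for $V$. By \eqref{additive} it also holds for every excursion of $V$ above its minimum. The lemma follows.
\end{proof}

Fix $\Psi$ and these sequences. Call a compact TOM tree with contour $f$ \textbf{regular} if
\[
B(u)=\lim_{k\to\infty}e_kD_{\eps_k}(f,[0,u])
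\]
exists for all $u\le\zeta$ and is finite, continuous and strictly increasing. In that case put $A=B^{-1}$, $\hat\phi=\phi\circ A$ and $\hat f=f\circ A$. The \textbf{intrinsic measure} $m$ is the image of Lebesgue measure under $\hat\phi$, so that $\hat f$ codes the tree with $\mu$ replaced by $m$.

Two measures on the same shape have explorations that differ by a homeomorphism (Lemma~\ref{basic}). Also, a right subtree is an order interval, so its contour is a piece of $f$, up to an additive constant. Together with \eqref{additive}, this gives three properties.
\begin{itemize}
\item[\textbf{(R1)}] Regularity and the intrinsic measure depend only on the shape.
\item[\textbf{(R2)}] In a regular tree, every right subtree and every subtree $\{\sigma':\sigma'\ge\sigma\}$ is regular, and its intrinsic measure is the restriction of $m$.
\item[\textbf{(R3)}] If the contour of a TOM tree satisfies \eqref{identity}, then the tree is regular and its measure is the intrinsic one.
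\end{itemize}
By Lemma~\ref{clocklemma}, (R1) and (R3), the second measure of any time-change of $\eta^\Psi$ is the intrinsic measure on each truncation. So the notation is consistent with Section~1.

\section{The splitting property without truncation}\label{untruncated}

Throughout Sections~\ref{untruncated} to~\ref{leaves}, $\kappa$ is non-zero and has the splitting property.

\begin{lemma}\label{integrability}
We have $\kappa(H>\eps)<\infty$ for all $\eps>0$, and $\int(1\wedge\zeta)\,d\kappa<\infty$.
\end{lemma}

\begin{proof}
Given $r$, choose $t$ with $\kappa^r(\zeta>t,X_t>0)>0$. In a compact tree, the right subtrees of a point have finite total mass, and finitely many of them have height above $\eps$. They form a Poisson measure, so for some $x>0$,
\[
\int_0^x\kappa^{r-u}(H>\eps)\,du<\infty\quad\text{and}\quad\int_0^x du\int(1\wedge\zeta)\,d\kappa^{r-u}<\infty .
\]
By monotonicity, $\kappa^{r/2}(H>\eps)$ and $\int(1\wedge\zeta)\,d\kappa^{r/2}$ are finite. Taking $r>2\eps$ gives the first claim. The second follows from $\int(1\wedge\zeta)\,d\kappa\le\kappa(H>1)+\int(1\wedge\zeta)\,d\kappa^1$.
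\end{proof}

A \textbf{state} is a pair $(x,\xi)$, where $\xi$ is a point measure of trees indexed by levels in $[0,x)$. The state of a point is $\omega(\sigma)=(|\sigma|,\Xi(\sigma))$. For $0\le x\le r\le\infty$, let $P_x^r$ be the law of $(x,\xi)$ when $\xi$ is Poisson with intensity $\one_{u<x}\,du\,\kappa^{r-u}(dT)$, where $\kappa^\infty=\kappa$. With $r$ understood, a measure on states is \textbf{Poissonian} if it is a mixture of the laws $P^r_x$.

A \textbf{test function} is a function of the form
\[
N(x,\xi)=h(x)\big(\Phi(\xi)-P_y^r(\Phi)\big).
\]
Here $0<y<r$, the function $h$ is continuous on $[0,r]$ and vanishes on $[0,y]$, and $\Phi$ is bounded, measurable and depends only on the atoms below level $y$. If $r=\infty$, we also require that $\Phi$ depend only on the truncations of these atoms at some fixed height. We set $N=0$ when the state is undefined.

A measure that is finite on each set $\{x>y\}$, $y>0$, is Poissonian if and only if all test functions have integral zero. Moreover,
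\begin{equation}\label{continuous}
\sigma\mapsto N(\omega(\sigma))\quad\text{is continuous on every tree.}
\end{equation}
This is because all points close to a point of height greater than $y$ have the same right subtrees below level $y$.

Call $t$ \textbf{good} for $r$ if $\psi(\phi(t))=t$ holds $\kappa^r$-almost everywhere on $\{\zeta>t\}$. By Lemma~\ref{basic} and Fubini's theorem, almost every $t$ is good for $r$.

\begin{lemma}\label{line}
Let $t>0$. In $\kappa$-almost every tree with $\zeta>t$ there is a line of descent $(\sigma^u,\,0\le u<Y)$, with $|\sigma^u|=u$ and $Y\in(0,\infty]$, such that
\begin{equation}\label{cut}
\{\sigma:\psi(\sigma)>t\}=\bigcup_{u<Y}\{\sigma:\sigma\ge\sigma^u\}.
\end{equation}
Given $Y$, the right subtrees along this line form a Poisson measure with intensity $\one_{u<Y}\,du\,\kappa(dT)$.
\end{lemma}

\begin{proof}
Choose $t_k$ strictly decreasing to $t$, with $t_k$ good for the level $k$. Let $\phi^k$ and $\psi^k$ refer to $\tc^k$. The events $\{\zeta(\tc^k)>t_k\}$ increase to $\{\zeta>t\}$, which has finite measure by Lemma~\ref{integrability}. So $\sigma_k=\phi^k(t_k)$ is defined for large $k$.

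Since $\psi^{k+1}(\sigma_k)\ge t_k>t_{k+1}=\psi^{k+1}(\sigma_{k+1})$, the sequence $(\sigma_k)$ is strictly decreasing. Since $\psi^k\uparrow\psi$, we have
\begin{equation}\label{union}
\{\psi>t\}=\bigcup_k\{\sigma:\sigma\ge\sigma_k\}.
\end{equation}
By Lemma~\ref{monotone}, $|\sigma_k|$ converges to some $Y\in[0,\infty]$, and there is a line $(\sigma^u,u<Y)$ each point of which is an ancestor of $\sigma_k$ for large $k$. If $Y<\infty$, then $\sigma_k$ converges to the endpoint $\sigma_\infty$ of the line.

Let $N$ be a test function for $r=\infty$, and evaluate it at the state of $\sigma_k$ in $\tc^k$. For large $k$ the integral of this quantity is zero, by the splitting property. As $k\to\infty$ the quantity converges to the value of $N$ at the state of the line. Dominated convergence gives the Poisson property.

It remains to prove \eqref{cut}, which also implies $Y>0$. The inclusion $\supset$ follows from \eqref{union}. If the other inclusion fails, then for all large $j$ we have $\sigma_j<\sigma^u$ for every $u<Y$. Each $\tau_{\sigma^u}$ is an order interval containing $\sigma_k$ for large $k$, so it contains $\sigma_j$. Hence $Y<\infty$ and $\sigma_j$ descends from $\sigma_\infty$. Fix such a $j$ with $\sigma_j\ne\sigma_\infty$, and a rational $0<\eps<d(\sigma_j,\sigma_\infty)$.

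For $k>j$, the point $\sigma_j$ lies in the right subtree of $\sigma_k$ at $\sigma_j\wedge\sigma_k$, and $\sigma_j\wedge\sigma_k\to\sigma_\infty$. So for each $\delta>0$ and all large $k$, the point $\sigma_k$ has in $\tc^k$ a right subtree of height greater than $\eps$ rooted within distance $\delta$. For fixed $k$, this event has measure at most $\delta\,\kappa(H>\eps)\,\kappa(\zeta>t)$. Apply Fatou's lemma and let $\delta\to0$. This shows that \eqref{cut} fails only on a null set.
\end{proof}

\section{Pruning and the L\'evy contour}\label{pruning}

The \textbf{forest} of a state $\omega=(x,\xi)$ with $x<\infty$ is built from a trunk $[0,x]$, rooted at $0$ and carrying Lebesgue measure. For each atom $(u,T)$ we graft $T$ to the right of the trunk at level $u$. Thus the top of the trunk is the first point, and its state is $\omega$.

Fix $0<x\le r<\infty$, and let $F$ be the forest of a state with law $P_x^\infty$. By Lemma~\ref{integrability}, $F$ is a locally compact TOM tree. Its truncation $F^r$ is the forest of a state with law $P^r_x$. In this section $f$, $\phi$ and $\psi$ refer to $F^r$, and $z$ is its mass.

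\subsection{The pruned exploration}
Fix $t,c>0$. A walker starts at the top of the trunk and moves towards the root at speed $c$. He keeps a list of \emph{pending} trees, which at first are the trees grafted on the trunk. On reaching the root of a pending tree $T$, at level $u$, he removes $T$ from the list and acts as follows.
\begin{itemize}
\item If $\zeta(T)\le t$, he discards $T$ and goes on.
\item If $\zeta(T)>t$, he discards the points of $T$ with left mass at most $t$ in $T$. He then jumps up the line of $T$ given by Lemma~\ref{line}, to the height $(u+Y(T))\wedge r$. The right subtrees along the part of the line below him become pending.
\end{itemize}
He stops at the root of $F$. Let $\gamma_s$ be his position at time $s$, and let $Z_s=|\gamma_s|$. Let $K_s$ be the sum of $\zeta(T)\wedge t$ over the trees reached by time $s$.

\begin{lemma}\label{walk}
\begin{enumerate}
\item[(a)] The process $Z$ has law $\Q_x^r$ for the exponent
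\[
\Psi_{t,c}(\lambda)=c\lambda-c\int_{\{\zeta>t\}}(1-e^{-\lambda Y})\,d\kappa .
\]
Up to the lifetime of $Z$, the process $K$ coincides with a driftless subordinator whose L\'evy measure is the image of $c\kappa$ under $\zeta\wedge t$. For each $s$, the state of $\gamma_s$ in $F^r$ has a Poissonian law.
\item[(b)] Leave out time $0$ and the finitely many jump times. Then $\gamma$ is strictly increasing for $\le$ and visits no leaf of $F$. It visits every $\sigma$ with $0<|\sigma|<r$ and $\mu(\tau_\sigma)>t$. If $H(F)<r$, then $K_s$ is the mass of the points that precede $\gamma_s$ and are never visited.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Call $T$ large if $\zeta(T)>t$, and put $Y(T)=0$ otherwise. Of each tree reached we record only the level and the mark $(\zeta(T)\wedge t,Y(T))$. In particular, we record nothing about the discarded part of a large tree, which may be correlated with the rest of it.

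Suppose that at some jump time, given the record, the pending trees form a Poisson measure with intensity $du\,\kappa(dT)$ below the walker. This holds at time $0$. Until the next large tree, the marks then arrive as a Poisson point process whose intensity is the image of $c\kappa$. During this time the trees below the walker remain Poisson given the record. The next large tree has law $\kappa(\cdot\mid\zeta>t)$ and is independent of the trees below it. By Lemma~\ref{line}, given its mark, the trees that it adds to the list are Poisson along its line. So the hypothesis holds again at the next jump time.

By induction, the marks form a Poisson point process, stopped when the walker reaches the root. This identifies the laws of $Z$ and $K$; for $Z$ this is the argument of \cite{L}. In particular the walk ends after finitely many jumps. The pending trees at time $s$ are the right subtrees of $\gamma_s$, which gives the last claim.

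(b) By \eqref{cut}, a large tree consists of its discarded part, followed in the order by its line and the right subtrees along that line. Lines contain no leaves. This proves the first two claims. It also proves the last one, since a compact tree $T$ loses mass $\zeta(T)\wedge t$.

Finally, let $|\sigma|<r$ and $\mu(\tau_\sigma)>t$, and suppose that $\sigma$ is a point of a pending tree $T$ other than its root. Then $T$ is large, and $\sigma$ has left mass greater than $t$ in $T$. So $\sigma$ lies on the line of $T$, or in a new pending tree. The second alternative can occur only finitely many times.
\end{proof}

\subsection{Passage to the limit}
Every Laplace exponent of a possibly killed spectrally positive L\'evy process, subordinators included, can be written uniquely as
\[
\alpha\lambda+\int_{[0,\infty]}\frac{e^{-\lambda y}-1+\lambda(y\wedge1)}{y^2\wedge1}\,G(dy),
\]
with $\alpha$ real and $G$ a finite measure. The integrand is $\lambda^2/2$ at $y=0$ and $\lambda-1$ at $y=\infty$.

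Take $t_n\downarrow0$, and choose $c_n$ so that the pair $(\alpha_n,G_n)$ of $\Psi_{t_n,c_n}$ satisfies $|\alpha_n|+G_n([0,\infty])=1$. Passing to a subsequence, we may assume that $\alpha_n\to\alpha$, that $G_n\to G$ weakly on $[0,\infty]$, and that
\begin{equation}\label{theta}
\theta_n:=c_n\int(\zeta\wedge t_n)\,d\kappa\longrightarrow\theta\in[0,\infty].
\end{equation}
Let $\Psi$ be the function given by $(\alpha,G)$. It is not identically zero. None of these choices depends on $x$ or $r$.

Let $\gamma^n,Z^n,K^n$ refer to the walk with parameters $(t_n,c_n)$, and let $z_n$ be its lifetime. Off a finite set of times, put $C_n(s)=\psi(\gamma^n_s)$. Then $C_n$ is increasing and $Z^n=f\circ C_n$.

\begin{proposition}\label{limit}
The function $\Psi$ is an exponent. For all $0<x\le r$, the tree $F^r$ is almost surely regular for $\Psi$, and $\hat f$ has law $\Q^r_x$. Let $\hat z$ be the lifetime of $\hat f$. Along a subsequence, almost surely, $z_n\to\hat z$ and $C_n(s)\to A_s$ for every $s\in(0,\hat z)$ that is a jump time of no $Z^n$.
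\end{proposition}

\begin{proof}
\emph{Step 1: convergence in law.} Capping the jumps at $r\vee1$ replaces $G_n$ by its image under $y\mapsto y\wedge(r\vee1)$ and leaves $\alpha_n$ unchanged. So the characteristic exponents of the capped processes $V^n$ converge to that of the capped process $V$ given by $\Psi$. Hence $V^n$ converges in law to $V$ for the Skorokhod topology \cite[Cor.~VII.3.6]{JS}.

Take for a moment $x=1$ and $r=2$. The process $V$ is not constant. If it were non-decreasing, the probability that $V^n$ hits $0$ before reaching $[2,\infty)$ would tend to zero. But this is the probability that $Z^n$ stays below $2$, which is at least
\[
\Pb(H(F)<2)\ge e^{-\kappa(H\ge1)}>0 .
\]
So $V$ is not a subordinator. Capping changes $\Psi$ by a bounded function, so $\Psi$ is an exponent.

Return to general $x$ and $r$. Identify a path $g$ on $[0,l]$ with the element $(l,g(l\,\cdot))$ of the Polish space $\mathcal W=(0,\infty)\times D[0,1]$. Reflection is continuous for the Skorokhod topology. Stopping at $0$ is continuous at paths that have no negative jumps and go below $0$ immediately after hitting it. Hence $Z^n$ converges in law to $\Q^r_x$ in $\mathcal W$.

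\emph{Step 2: convergence up to time-change.} Every open subinterval of $[0,z]$ contains two points $\psi(\sigma_1)<\psi(\sigma_2)$. The points of the segment $(\sigma_1,\sigma_1\wedge\sigma_2)$ lie between $\sigma_1$ and $\sigma_2$ in the order and belong to the skeleton. By Lemma~\ref{walk}(b), each of them is visited by $\gamma^n$ for all large $n$. So Lemma~\ref{approx} applies. Almost surely, there are increasing homeomorphisms $\lambda_n:[0,z_n]\to[0,z]$ with
\begin{equation}\label{close}
\|f\circ\lambda_n-Z^n\|_\infty\to0\quad\text{and}\quad\sup|\lambda_n-C_n|\to0 .
\end{equation}

\emph{Step 3: identification.} For $g,g'\in\mathcal W$ let $\Delta(g,g')=\inf_\lambda\|g\circ\lambda-g'\|_\infty$, where $\lambda$ ranges over the increasing homeomorphisms between the domains. This pseudo-metric is bounded by the Skorokhod distance, so it is continuous on $\mathcal W^2$.

The pairs $(f,Z^n)$ are tight. Let $(f,Z)$ be a subsequential limit in law. Then $Z$ has law $\Q^r_x$, and $\Delta(f,Z)=0$ by \eqref{close}. Neither path is constant on an interval, because both are contours of TOM trees. By Lemma~\ref{ascoli}, $Z=f\circ\lambda$ for some increasing homeomorphism $\lambda$. Since $Z$ satisfies \eqref{identity}, the tree $F^r$ is regular, $\lambda=A$ and $Z=\hat f$.

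\emph{Step 4: convergence of the clocks.} By Step 3, $(f,Z^n)$ converges in law to $(f,\hat f)$. The first coordinate does not depend on $n$, and bounded Borel functions of $f$ can be approximated in $L^1$ by bounded continuous ones. So $(\hat f,Z^n)$ converges in law to $(\hat f,\hat f)$. In other words, $Z^n\to\hat f$ in probability in $\mathcal W$.

Pass to a subsequence along which the convergence is almost sure. Then $z_n\to\hat z$, and there are increasing homeomorphisms $\lambda_n':[0,\hat z]\to[0,z_n]$, tending uniformly to the identity, with $\|Z^n\circ\lambda_n'-\hat f\|_\infty\to0$. With \eqref{close} this gives $\|f\circ\lambda_n\circ\lambda_n'-\hat f\|_\infty\to0$.

By Lemma~\ref{ascoli}, every subsequence of $\lambda_n\circ\lambda_n'$ has a uniform limit point $\lambda$ with $f\circ\lambda=\hat f$. As in Step 3, \eqref{identity} forces $\lambda=A$. So $\lambda_n\circ\lambda'_n\to A$ uniformly, and the second half of \eqref{close} finishes the proof.
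\end{proof}

\begin{corollary}\label{invariance}
For each $s>0$, the state of $\hat\phi(s)$ in $F^r$, on the event $\{s<\hat z\}$, has a Poissonian law.
\end{corollary}

\begin{proof}
Almost surely, $s$ is a jump time of none of the processes $Z^n$ and $\hat f$, and $s\ne\hat z$ or $\hat f(s)=0$. On $\{s<\hat z\}$, the exploration $\phi$ is then continuous at $A_s$. So $\gamma^n_s=\phi(C_n(s))\to\hat\phi(s)$ along the subsequence of Proposition~\ref{limit}. On $\{s\ge\hat z\}$ we have $Z^n_{s\wedge z_n}\to0$. Now apply Lemma~\ref{walk}(a), \eqref{continuous} and dominated convergence to each test function.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(i)}]
Take $x=1$ and an integer $r\ge2$. By Proposition~\ref{limit} and (R2), the truncated trees grafted on the trunk are all regular. Equipped with their intrinsic measures, they are the right subtrees of the first point in the tree coded by $\hat f$.

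By (I), these trees form a Poisson measure with intensity $du\,\eta^{r-u}$. By construction, their intensity is also the image of $du\,\kappa^{r-u}$ under the replacement of $\mu$ by $m$. So for almost every $h>1$, the measure $\kappa^h$ is carried by regular trees, and this replacement maps it to $\eta^h$.

Fix such an $h$ and let $h'<h$. Restricting the intrinsic measure of $\tc^h$ to $\tau^{h'}$ gives a tree distributed as $\eta^{h'}$. By Lemma~\ref{clocklemma}, (R1) and (R3), this restriction is the intrinsic measure of $\tc^{h'}$. Thus the intrinsic measures of the truncations fit together into one measure $m$, and $\hat\tc$ is distributed as $\eta^\Psi$. We saw in Section~\ref{clock} that $m$ is unique and depends only on the shape. Being binary is a property of the shape, so Theorem~A shows that the trees are binary.

Finally, suppose that $\kappa$ is a time-change of $\eta^\Psi$ for some exponent $\Psi$. Let $W$ be the scale function, whose Laplace transform is $1/\Psi$ at large arguments. Started at $x<r$, the L\'evy process hits $0$ before it exceeds $r$ or is killed with probability $W(r-x)/W(r)$; see \cite[Thm.~8.1]{K}. By (I), applied at a level above $r$, this probability is also
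\[
\exp\Big(-\int_{r-x}^r\eta^\Psi(H>u)\,du\Big).
\]
Since $H$ depends only on the shape, $\eta^\Psi(H>u)=\kappa(H>u)$. This gives \eqref{formula}, and with it the uniqueness of $\Psi$ up to a factor.
\end{proof}

\begin{remark}
There is also a short reason why the trees are binary. A Poisson measure with intensity $du\,\kappa^{r-u}$ has no atom at level $0$, so only one branch leaves the root. The same is then true of the right subtrees. But a point with three branches above it would give a right subtree with two branches at its root.
\end{remark}

\section{The measure on the leaves}\label{leaves}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(ii)}]
\emph{Step 1: compact trees.} Keep the notation of Section~\ref{pruning}, with $x=1$ and $r\ge2$. Extend $K^n$ as a subordinator beyond $z_n$. Then $K^n_s$ has mean $\theta_ns$ and variance at most $t_n\theta_ns$. By \eqref{theta}, $K^n_s\to\theta s$ in probability in $[0,\infty]$, for each $s>0$.

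Now work on the event $\{H(F)<r\}$, which has positive probability. By Lemma~\ref{walk}(b), the indicator of the set of points not visited by $\gamma^n$ converges $\mu$-almost everywhere to $\one_{\Lf}$. Together with Proposition~\ref{limit}, this shows that for fixed $s$, on $\{s<\hat z\}$ and along a subsequence,
\[
K^n_s\longrightarrow\mu\big(\Lf\cap\{\psi\le A_s\}\big)=\int_0^{A_s}\one_{\phi(u)\in\Lf}\,du .
\]
Hence $\theta$ is finite, and $\one_{\phi(u)\in\Lf}\,du=\theta\,dB(u)$. Taking images under $\phi$ gives $\mu|_{\Lf}=\theta m$ on $F$.

If $a>0$, then $m$ charges the trunk by (I), so $\theta=0$. If $a=0$, then $m$ is carried by the leaves. In both cases it remains to prove that, $\kappa$-almost everywhere,
\begin{equation}\label{onleaves}
\mu|_{\Lf}=\theta\,m|_{\Lf}.
\end{equation}
Given $\{H(F)<r\}$, the grafted trees form a Poisson measure with intensity $du\,\kappa(dT;\,H<r-u)$. By (R2) they all satisfy \eqref{onleaves}. Letting $r\to\infty$, we obtain \eqref{onleaves} for $\kappa$-almost every compact tree.

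\emph{Step 2: all trees.} Fix $r$ and a countable dense set $\mathcal T$ of times that are good for $r$. From now on $\phi$ and $\psi$ refer to $\tc^r$. By Step 1, the splitting property and (R2), almost everywhere \eqref{onleaves} holds on every right subtree of every $\phi(t)$, $t\in\mathcal T$, that stays strictly below height $r$.

We claim that these countably many subtrees cover all but countably many leaves of height less than $r$. Let $\sigma$ be such a leaf and put $v=\psi(\sigma)$. Apart from countably many exceptions, $v>0$ and $\phi$ is continuous at $v$. Let $t\uparrow v$ in $\mathcal T$. Since $t$ is good, $\phi(t)<\sigma$, so $\sigma$ lies in the right subtree of $\phi(t)$ at $\phi(t)\wedge\sigma$. This point tends to the leaf $\sigma$. By local compactness, the diameter of its set of descendants tends to zero. So the subtree eventually stays below $r$, which proves the claim.

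Both measures are diffuse, so \eqref{onleaves} holds below height $r$. Since $r$ is arbitrary, the proof is complete.
\end{proof}

\begin{remark}
Suppose that $\kappa$ has sojourn $a'$. If $a'=0$, then $\mu=\theta m$. If $a'>0$, then each $\tau^r$ has finite total length. This length bounds the sum of the decreases of the contour over disjoint intervals, so $\Psi$ has finite variation. Part (ii), applied to $\kappa$ and to $\eta^\Psi$, then gives $\mu=(a'/a)m$. In both cases $\kappa=\eta^{c\Psi}$ for some $c>0$. This is the second half of Theorem~A, without the assumption that the trees are binary.
\end{remark}

\section{The clocks with the splitting property}\label{converse}

\subsection{The characterization}
Let $\kappa$ be a non-zero time-change of $\eta^\Psi$ that has the splitting property or satisfies (C). The proof of Lemma~\ref{integrability} applies in both cases. So the laws $P_x^r$ and their forests are well defined, and $\kappa^r(\zeta>t)<\infty$ for all $r,t>0$. By (I), the forest of a state with law $P^r_x$ has the shape of the tree coded by $\Q^r_x$. It is therefore regular, and its intrinsic contour has law $\Q_x^r$.

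In a regular tree write $\omega_s=\omega(\hat\phi(s))$ for $s<\hat\zeta$. For a state $\omega$, let $\vartheta_s\omega$ be the state $\omega_s$ computed in the forest of $\omega$. The forest of $\omega(\sigma)$ is the subtree $\{\sigma':\sigma'\ge\sigma\}$, with only the measure on $[\rho,\sigma]$ modified. So (R1) and (R2) give
\begin{equation}\label{flow}
\omega_{s+s'}=\vartheta_{s'}\omega_s\qquad\text{whenever }\hat\psi(\hat\phi(s))=s.
\end{equation}
The condition on the right holds for almost every $s$.

For a measure $M$ on states, let $M\vartheta_s$ be its image, dropping the states for which $\vartheta_s$ is undefined. Let $MU=\int_0^\infty M\vartheta_s\,ds$. Under $\Q_x^r$ the lifetime has an exponential tail, uniformly in $x\le r$. So $U$ maps finite Poissonian measures to finite measures. For the same reason, the measures
\[
\Gamma^r_t=\int\kappa^r(d\tc)\int_0^{\hat\zeta}\one_{A_s>t}\,\delta_{\omega_s}\,ds,\qquad t\ge0,
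\]
are finite on each set $\{x>y\}$. Condition (C) says exactly that all the $\Gamma_t^r$ are Poissonian.

\begin{proof}[Proof of Theorem~\ref{iff}]
Suppose that $\kappa$ has the splitting property. By Theorem~\ref{main} it is a time-change of some $\eta^\Psi$. Let $t$ be good for $r$, and let $M_t$ be the law of $\omega(\phi(t))$ under $\kappa^r$ on $\{\zeta>t\}$. This measure is Poissonian, so $M_tU$ is Poissonian by Corollary~\ref{invariance}. By \eqref{flow}, $M_tU=\Gamma^r_t$. Letting good times decrease to an arbitrary $t\ge0$ proves (C).

Conversely, assume (C). We first show that $\vartheta_s$ preserves Poissonian measures. Let $\oplus$ denote the operation of putting one state on top of another, so that $P^r_u\oplus P^{r-u}_y=P^r_{u+y}$. In the forest of $P_x^r$, the intrinsic measure is $a$ times length on the trunk, plus the intrinsic measures of the grafted trees. Mecke's formula for Poisson measures therefore gives
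\[
P_x^rU=a\int_0^xP^r_u\,du+\int_0^x\big(P^r_u\oplus\Gamma_0^{r-u}\big)\,du .
\]
By (C), this measure is Poissonian. By iteration, so is
\[
P^r_xU^{k+1}=\int_0^\infty\frac{s^k}{k!}\,P^r_x\vartheta_s\,ds,\qquad k\ge0,
\]
where the equality comes from \eqref{flow}.

Let $N$ be a test function and put $g(s)=(P^r_x\vartheta_s)(N)$. We have just shown that all moments of $g$ vanish. Since $g$ decays exponentially, its Laplace transform is analytic near $0$, and so it vanishes identically. By \eqref{continuous}, $g$ is right-continuous. Hence $g=0$, and $P^r_x\vartheta_s$ is Poissonian.

Now fix $t,\delta>0$. Both $\Gamma^r_t$ and $\Gamma^r_t\vartheta_\delta$ are Poissonian. Subtracting their integrals of $N$ and using \eqref{flow}, we get
\[
\int_{\{\zeta>t\}}\kappa^r(d\tc)\ \frac1\delta\int_{B(t)}^{B(t)+\delta}N(\omega_s)\,ds=0 .
\]
As $\delta\to0$, the inner average tends to $N(\omega(\phi(t)))$, by \eqref{continuous} and the right-continuity of $\hat\phi$. By dominated convergence, the law of $\omega(\phi(t))$ is Poissonian. This is the splitting property.
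\end{proof}

\subsection{Examples}

\begin{proof}[Proof of Proposition~\ref{examples}]
(a) Start from a tree $\hat\tc$ distributed as $\eta^\Psi$. Let $\ell$ be the length measure on its skeleton, and let $H_\sigma$ be the height of $\tau_\sigma$ above $\sigma$. By local compactness,
\[
\ell_k=\ell\{\sigma\in\tau^k:H_\sigma>1/k\}<\infty .
\]
Take a probability equivalent to $\eta^\Psi$. Choose constants $g_k\in(0,2^{-k}]$ such that $g_k\ell_k>2^{-k}$ has probability at most $2^{-k}$. Define
\[
\mu(d\sigma)=\theta\,m(d\sigma)+\sum_{k\ge1}g_k\one_{H_\sigma>1/k}\,\ell(d\sigma).
\]
This measure is locally finite by the Borel--Cantelli lemma. It is diffuse and charges every segment, so it defines a TOM tree. Its sojourn is not zero. It is not a positive constant either, because the truncations have infinite length.

To check (C) at level $r$, use the L\'evy contour at level $r+2$. Consider a time $s$ at which it is below $r$ and visits a point $\sigma$ for the last time. The descendants of all points preceding $\sigma$ have been explored by then. So the $\mu$-mass of the points of $\tau^r$ preceding $\sigma$ is a function of the path before $s$. By the Markov property and (I), given this path, the right subtrees of $\sigma$ are Poisson with intensity $du\,\eta^{r+2-u}$. On each of them, $\mu$ is determined up to height $r$ by the same rule as on the whole tree. This proves (C).

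(b) Let $\Psi(\lambda)=\lambda-\frac15(1-e^{-4\lambda})$. Then $\eta^\Psi$ is a multiple of the law of the subcritical tree of Model~\ref{model} with life length $4$ and birth rate $1/5$, and $m$ is the length measure.

For an individual $v$, let $w_v=1$ if $v$ has a child before age $1$, and $w_v=0$ otherwise. Toss independent fair coins $\chi_{v,1},\chi_{v,2}\in\{0,1\}$ and put
\[
\chi_{v,3}=\chi_{v,1}+\chi_{v,2}+w_v\pmod 2 .
\]
As in Bernstein's example of pairwise independence, any two of the three coins of $v$ are independent and fair given the shape. Let $p_0\ne p_1$ be continuous positive probability densities on $[0,1]$. On the life of $v$, give $\mu$ the density $1$ at ages in $[0,1]$, and the density $p_{\chi_{v,i}}(\cdot-i)$ at ages in $[i,i+1]$, for $i=1,2,3$. Each of these four periods has mass $1$. Hence the mass of any interval of ages depends on at most two coins.

Fix $r$ and $s$, and let $\sigma=\hat\phi(s)$ in the truncated tree. The points of $\tau^r$ preceding $\sigma$ meet each life in an interval of ages, and these intervals are determined by $(\hat X_u,u\le s)$. The individuals involved do not belong to the right subtrees of $\sigma$. So the conditional law of $A_s$, given the shape and the measures on the right subtrees, depends only on $(\hat X_u,u\le s)$.

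On the other hand, given $(\hat X_u,u\le s)$, the right subtrees with their measures are Poisson with intensity $du\,\kappa^{r-u}$. This follows from the Markov property, (I), and the independence of the coins tossed for different individuals. So (C) holds, and $\kappa$ has the splitting property.

Now take $r>4$, and consider the event that $\hat X$ does not jump during $(0,3]$. On this event, $(A_u,u\le3)$ reveals the three coins of the progenitor, and therefore its value of $w$. That is, it reveals whether $\hat X$ jumps during $(3,4)$. Given $(\hat X_u,u\le3)$, such a jump has probability $1-e^{-1/5}\in(0,1)$. So $\hat X$ is not Markovian in any filtration to which $A$ is adapted.

(c) Use the same $\Psi$, and give the life of $v$ the constant density $1+w_v$. For $r>4$ and $0<t<1$, the event $\{X_t=4-t\}$ has positive measure. It forces $w=0$ for the progenitor, since otherwise $X_t\ge4-t/2$. So on this event $\Xi(\phi(t))$ has no atom below level $1$, and the splitting property fails.
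\end{proof}

\appendix

\section{Deterministic results on trees and time-changes}\label{app}

We use the following facts from \cite[Appendix A]{LUB}. In a compact TOM tree with contour $f$, the map $\psi$ is strictly increasing with dense range in $[0,\zeta]$, we have $\phi\circ\psi=\mathrm{id}$, and
\[
d(\phi(u),\phi(v))=f(u)+f(v)-2\inf_{[u,v]}f .
\]
Each $\tau_\sigma$ is an order interval, and sequences that are monotone for $\le$ converge.

\begin{lemma}\label{basic}
In a compact TOM tree, $\psi(\phi(t))=t$ for almost every $t$, and $\mu$ is the image of Lebesgue measure under $\phi$. The contour is constant on no interval. The explorations of two TOM trees with the same shape differ by an increasing homeomorphism.
\end{lemma}

\begin{proof}
We have $\mu\{\psi\le v\}=v$ for all $v$ in the dense set $\psi(\tau)$. So $\psi$ maps $\mu$ to Lebesgue measure, and the first two claims follow from $\phi\circ\psi=\mathrm{id}$. An interval on which $f$ is constant would give an atom of $\mu$. For the last claim, $\psi'\circ\psi^{-1}$ is an increasing bijection between dense subsets of two intervals. It extends to a homeomorphism $\lambda$, and $\phi=\phi'\circ\lambda$ by right-continuity.
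\end{proof}

\begin{lemma}\label{monotone}
Let $(\sigma_k)$ be a decreasing sequence in a locally compact TOM tree. Then $|\sigma_k|$ has a limit $Y\in[0,\infty]$. There is a line of descent $(\sigma^u,u<Y)$ such that each $\sigma^u$ is an ancestor of $\sigma_k$ for all large $k$. If $Y<\infty$, then $\sigma_k$ converges to the endpoint of this line.
\end{lemma}

\begin{proof}
Let $p_h(\sigma)$ be the ancestor of $\sigma$ at height $h\wedge|\sigma|$. The map $p_h$ is continuous, and we check that it preserves the order. Let $\sigma<\sigma'$. If $|\sigma\wedge\sigma'|\ge h$, the two images agree. Otherwise $p_h(\sigma)\in[\sigma,\sigma\wedge\sigma')$, so that $p_h(\sigma)<\sigma'\le p_h(\sigma')$.

Hence $p_h(\sigma_k)$ converges in the compact tree $\tau^h$, to a point $q_h$ say, and $p_h(q_{h'})=q_h$ for $h<h'$. Take $Y=\sup_h|q_h|$ and $\sigma^u=q_u$ for $u<Y$. For $u<h<Y$, the convergence of $p_h(\sigma_k)$ to $q_h$ shows that $\sigma^u$ is eventually an ancestor of $\sigma_k$. If $Y<h$, then $\sigma_k\to q_h$.
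\end{proof}

\begin{lemma}\label{ascoli}
Let $g,g'$ be \cadlag\ functions on compact intervals, neither of which is constant on an interval. Let $\lambda_n$ be increasing homeomorphisms with $\|g\circ\lambda_n-g'\|_\infty\to0$. Then a subsequence of $(\lambda_n)$ converges uniformly to a homeomorphism $\lambda$ with $g\circ\lambda=g'$.
\end{lemma}

\begin{proof}
Suppose that $(\lambda_n)$ is not equicontinuous. Along a subsequence, there are times $u_n<v_n$ with a common limit $u$, and a fixed open interval $J\subset[\lambda_n(u_n),\lambda_n(v_n)]$. On $J$, the function $g$ can only take the values $g'(u-)$ and $g'(u)$. By right-continuity it is constant on a subinterval, a contradiction.

By symmetry, $(\lambda_n^{-1})$ is equicontinuous as well. The Arzel\`a--Ascoli theorem gives a limiting homeomorphism $\lambda$. The equality $g\circ\lambda=g'$ holds at the endpoints and outside a countable set, hence everywhere.
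\end{proof}

\begin{lemma}\label{approx}
Let $f$ and $g_n$ be \cadlag\ on $[0,z]$ and $[0,z_n]$ respectively, with $f(z)=g_n(z_n)=0$. Suppose that $g_n=f\circ C_n$ off a finite set, where $C_n$ is increasing with values in $[0,z)$. Suppose also that each open subinterval of $[0,z]$ meets the range of $C_n$ for all large $n$. Then there are increasing homeomorphisms $\lambda_n:[0,z_n]\to[0,z]$ with $\|f\circ\lambda_n-g_n\|_\infty\to0$ and $\sup|\lambda_n-C_n|\to0$.
\end{lemma}

\begin{proof}
Given $\eps>0$, choose $0=u_0<\dots<u_l=z$, with gaps smaller than $\eps$, such that $f$ oscillates by less than $\eps$ on each $[u_i,u_{i+1})$. Put $s_i=\inf\{s:C_n(s)\ge u_i\}$ for $i<l$, and $s_l=z_n$. For large $n$, each $(u_i,u_{i+1})$ contains two values of $C_n$, so that $0=s_0<\dots<s_l$.

Let $\lambda_n$ be piecewise linear with $\lambda_n(s_i)=u_i$. On $(s_i,s_{i+1})$, both $C_n$ and $\lambda_n$ take values in $[u_i,u_{i+1})$. Hence $|\lambda_n-C_n|\le\eps$, and $\|f\circ\lambda_n-g_n\|_\infty\le\eps$ by right-continuity. To conclude, let $\eps$ tend to zero slowly with $n$.
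\end{proof}

\end{document}
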